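\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainrestatement}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Kbar}{{\overline K}}
\newcommand{\Fbar}{{\overline F}}
\newcommand{\kbar}{{\overline k}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
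\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\grano}{\mathcal{O}^{\textup{grand}}}

\title[Orbit Transversality]{Orbit Transversality: Ground Fields, Unirational Varieties and Full Grand Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(f\) be a dominant endomorphism of \(\PP^n\) over an infinite finitely generated field \(K\) of any characteristic. For every \(D\) we find \(\binom{n+D}{n}\) grand \((f,K)\)-orbits, the least possible number, that are not all met by one hypersurface of degree \(D\). Hence every transversal is Zariski dense, with no extension of \(K\). In characteristic zero we also prove density of all transversals, over a finite extension, for endomorphisms and birational self-maps of any projective variety dominated by an algebraic group. On \(\PP^2\) we show that even the full grand orbit over \(\Kbar\) can avoid a given curve. Finally, over \(\QQ(t_1,t_2,t_3)\), density of rational points does not imply density of transversals over any finite extension.
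\end{abstract}

\maketitle

\section{Introduction}
Given a self-map of a variety and a subvariety \(V\), the Dynamical Mordell--Lang conjecture~\cite{BGT} predicts the shape of the set of times at which an orbit visits \(V\). One can ask instead for an orbit that never visits \(V\), even when it is followed backwards along its branches. Lu~\cite[Theorem~1.3]{Lu} recently found such orbits for endomorphisms of projective space over a number field. He passes to a finite extension, and follows only the branches that are rational over it. This suggests the following question.
\begin{quote}
\itshape
Which features of this result are needed: the extension, the number field, the projective space, or the restriction to rational branches?
\end{quote}

Varieties are geometrically integral and of positive dimension. Closed subsets may be defined over \(\Kbar\); a proper one always lies in a proper one defined over \(K\). Let \(f\) be a dominant rational self-map of a variety \(X\) over \(K\), and let \(L\supseteq K\) be a field. Iterates are evaluated one step at a time, and an equality between iterates includes the assertion that both sides are defined.

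\begin{definition}
If \(P\in X(L)\) has a well-defined forward orbit, its \emph{grand \((f,L)\)-orbit} is
\[
\grano_{f,L}(P):=\{Q\in X(L)\mid f^a(P)=f^b(Q)\text{ for some }a,b\ge0\}.
\]
For \(L=\Kbar\) we speak of the \emph{full} grand orbit.
\end{definition}

\begin{definition}
The pair \((X,f)\) is \emph{S-DOT over \(L\)} if each proper closed subset of \(X\) is disjoint from some grand \((f,L)\)-orbit. Following~\cite{Lu}, we call \((X,f,K)\) \emph{strongly dense orbit transversal} (S-DOT) if this holds for some finite extension \(L/K\).
\end{definition}

For a morphism, being S-DOT over \(L\) means that every transversal, that is, every set of representatives of the grand \((f,L)\)-orbits, is Zariski dense.

Our main result removes the extension from Lu's theorem, allows any characteristic, and treats several orbits at once. The map may be inseparable.

\begin{theorem}\label{thm:main}
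Let \(K\) be an infinite finitely generated field and \(f\colon\PP^n\to\PP^n\) a dominant endomorphism over \(K\). For every \(N\ge1\) and every closed subset \(W\subsetneq(\PP^n)^N\), there are \(P_1,\dots,P_N\in\PP^n(K)\) with
\[
\bigl(\grano_{f,K}(P_1)\times\dots\times\grano_{f,K}(P_N)\bigr)\cap W=\varnothing .
\]
In particular, \((\PP^n,f)\) is S-DOT over \(K\) itself.
\end{theorem}

Take \(N=\binom{n+D}{n}\), and let \(W\) be the determinantal locus of \(N\)-tuples lying on a hypersurface of degree \(D\). We obtain \(N\) grand orbits that are not all met by one hypersurface of degree \(D\). This is optimal, since any \(N-1\) points lie on such a hypersurface.

If an extension is allowed, projective space can be replaced by a much larger class of varieties. In characteristic zero this class contains all unirational, abelian and Kummer varieties and their products. Singularities are allowed, and nothing is assumed about periodic points or dense orbits.

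\begin{theorem}\label{thm:groups}
Let \(X\) be a projective variety over an infinite finitely generated field \(K\). Suppose that there is a dominant separable rational map \(\psi\colon G\dashrightarrow X\) over \(\Kbar\), where \(G\) is an affine space or, in characteristic zero, any connected algebraic group. Let \(f\) be a separable dominant endomorphism or a birational self-map of \(X\) over \(K\). Then \((X,f,K)\) is S-DOT.

If \(G\) is an affine space, \(\psi\) is defined over \(K\), and \(K\) is not a global field, then \((X,f)\) is S-DOT over \(K\).
\end{theorem}

For a non-invertible map, the rational points are usually a very small part of the full grand orbit. In dimension two we can control all of it.

\begin{theorem}\label{thm:full}
Let \(f\) be a dominant endomorphism of a smooth projective surface \(X\) over a finitely generated field \(K\) of characteristic zero. For every closed subset \(V\subsetneq X\) there is \(P\in X(\Kbar)\) with
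\[
\grano_{f,\Kbar}(P)\cap V=\varnothing .
\]
If \(X\) is dominated by a connected algebraic group, for instance if \(X=\PP^2\), then \(P\) can be taken in \(X(L)\) for a finite extension \(L/K\) that does not depend on \(V\).
\end{theorem}

It follows that \((\PP^2,f,K)\) is S-DOT for \emph{every} field \(K\) of characteristic zero. Indeed, \(f\) is defined over a finitely generated subfield \(K_0\), grand orbits of \(\Kbar_0\)-points consist of \(\Kbar_0\)-points, and the \(\Kbar_0\)-points of any curve lie on a curve defined over \(K_0\).

Pasten and Silverman asked whether potential density of rational points is enough for S-DOT; see~\cite[Remark~1.9]{PS} and~\cite[\S1]{Lu}. Over finitely generated fields of characteristic zero the answer is no. Thus the hypothesis on \(X\) in Theorem~\ref{thm:groups} cannot be weakened to potential density.

\begin{theorem}\label{thm:counter}
Over \(K=\QQ(t_1,t_2,t_3)\) there is a smooth projective surface \(X\) with an automorphism \(f\) such that \(X(K)\) is Zariski dense and \((X,f,K)\) is not S-DOT.
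\end{theorem}

The subject began with Pasten and Silverman~\cite{PS}, who worked over number fields and assumed the existence of a Zariski dense orbit. They obtained S-DOT for linear maps of \(\PP^n\) and for endomorphisms of geometrically simple abelian varieties, and they left rational maps and singular varieties open. Lu proved S-DOT without a dense orbit for abelian varieties~\cite{LuAb} and for \(\PP^n\)~\cite{Lu}; Theorem~\ref{thm:groups} contains both statements. Pakovich~\cite{Pak} used heights to treat endomorphisms of \((\PP^1)^d\) with a dense rational orbit, without extending the number field. The cited results of~\cite{PS} and~\cite{Pak} also make the avoiding orbit Zariski dense, which we do not attempt.

We use two ideas of Lu: the bound on the time at which an orbit enters a residue disc, and the comparison of cycle lengths with the number of reductions of a hypersurface. The use of Hrushovski's theorem to find periodic points is due to Fakhruddin~\cite{Fak}, and its use to find invariant \(p\)-adic discs is due to Amerik~\cite{Am}.

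\begin{remark}
We do not settle the question of Pasten and Silverman over number fields. We also do not know whether Theorem~\ref{thm:full} holds in dimension at least three, or whether Theorem~\ref{thm:groups} holds for all dominant rational maps.
\end{remark}

\section{Structure of the proofs}
Section~\ref{sec:tools} contains the common tools. The four proofs then run as follows.
\begin{enumerate}
\item For Theorem~\ref{thm:main} in degree at least \(2\), we impose congruences at three places. The first two force a fixed iterate of \(f\) to map the rational grand orbit into the forward orbit. The third keeps forward orbits away from a given closed set. Linear maps are handled by valuations of coordinates.
\item For Theorem~\ref{thm:groups}, Lemma~\ref{lem:hru} gives a periodic residue disc that does not depend on \(V\). By Lemma~\ref{lem:count}, the grand orbits meeting \(V\) form a nowhere dense subset of it.
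\item For Theorem~\ref{thm:full}, we show that the reduction of the postcritical set misses certain tangent directions at a periodic point. Abhyankar's lemma then bounds the Jacobians along all inverse branches at once (Lemma~\ref{lem:jac}). This allows a single perturbation to move every branch off \(V\).
\item For Theorem~\ref{thm:counter}, we construct an elliptic surface on which, over every finite extension, one section generates the Mordell--Weil group of almost every fibre up to \(2\)-torsion.
\end{enumerate}

\section{Places, cycles and a counting estimate}\label{sec:tools}
Let \(K\) be an infinite finitely generated field. Fix a subring \(R\) with fraction field \(K\) that is smooth over \(\ZZ\) or over \(\FF_p\). We invert nonzero elements of \(R\) whenever convenient. The field \(K\) is global exactly when \(\dim R=1\).

\begin{lemma}\label{lem:embed}
Let \(\gm\subset R\) be a maximal ideal and \(k\) a finite extension of \(R/\gm\), of characteristic \(p\). If \(K\) has characteristic zero, let \(A\) be the ring of Witt vectors of \(k\) and \(\pi=p\). Otherwise let \(A=k[[\pi]]\). Then \(R\to k\) lifts to an injection \(R\to A\) whose image contains \(\pi\). If \(k=R/\gm\) or \(\dim R\ge2\), it can be chosen so that \(K\) is dense in the fraction field of \(A\).
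\end{lemma}
\begin{proof}
The completion of \(R\) at \(\gm\) is \(A_0[[s_1,\dots,s_e]]\), where \(A_0\) is the analogue of \(A\) for \(R/\gm\), \(e=\dim R-1\), and \(\pi,s_i\in R\). Each \(a\in A^e\) gives a map to \(A\) by \(s_i\mapsto\pi a_i\). A nonzero element of \(R\) is killed only for \(a\) in a closed nowhere dense set. As \(R\) is countable, Baire's theorem gives a dense set of \(a\) for which \(R\to A\) is injective. If \(e\ge1\), we may take \(a_1=s_1/\pi\) to reduce to a generator of \(k\). In both of the stated cases, \(K\) then contains \(\pi\) and representatives of all residue classes, so it is dense.
\end{proof}

For each \(\gm\), fix such an embedding with \(k=R/\gm\). We call the resulting valuations \(v\) of \(K\) \emph{places}, and use the notation \(K_v,A_v,k_v\). They have different centres on \(R\), so they are inequivalent. Hence \(\PP^n(K)\) is dense in every finite product of the \(\PP^n(K_v)\).

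\begin{lemma}\label{lem:split}
Let \(S\subset\Kbar\) be a finitely generated \(R\)-algebra. For infinitely many places \(v\) there is an \(R\)-homomorphism \(S\to k_v\). If \(S\subset K^{\mathrm{sep}}\), then for infinitely many \(v\) there is an injective \(R\)-homomorphism \(S\to A_v\).
\end{lemma}
\begin{proof}
Suppose that \(S\subset K^{\mathrm{sep}}\). We may assume that \(S\) is finite \'etale over \(R\). By the Chebotarev theorem for schemes of finite type over \(\ZZ\)~\cite{Serre}, infinitely many \(\gm\) split completely in \(S\). The resulting maps \(S\to k_v\) lift to \(A_v\) by Hensel's lemma, and the lifts are injective because \(S\) is a domain integral over \(R\). In general, \(R[S^{p^j}]\subset K^{\mathrm{sep}}\) for some \(j\), and a map from this ring to the perfect field \(k_v\) extends to \(S\).
\end{proof}

We use this as follows. Given finitely many points over \(\Kbar\) satisfying finitely many equations and inequations over \(R\), there are infinitely many places at which they specialize to \(k_v\)-points satisfying the same conditions. One takes for \(S\) the algebra generated by their coordinates and the inverses of the relevant nonzero values.

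\begin{lemma}[{\cite{Fak,Am}}]\label{lem:hru}
Let \(f\) be a dominant rational self-map of a variety \(Y\) over a finite field \(k\), defined on a dense open subset \(Y_0\) over \(k\). Then \(Y_0(\kbar)\) contains a periodic cycle of \(f\).
\end{lemma}
\begin{proof}
Hrushovski's theorem \cite{Hr}, \cite[Theorem~0.1]{Var} states that an irreducible correspondence \(C\to Y_\kbar\times Y_\kbar\) with dominant projections meets the graph of every sufficiently large power of Frobenius. Applying it to the graph of \(f|_{Y_0}\), we find \(y\in Y_0(\kbar)\) such that \(f(y)\) is a Galois conjugate of \(y\). The orbit of \(y\) is then a cycle consisting of conjugates of \(y\).
\end{proof}

\begin{lemma}\label{lem:cycles}
Let \(f\) be an endomorphism of \(\PP^n_K\) of algebraic degree at least \(2\), and let \(W\subsetneq(\PP^n)^N\) be closed. There are periodic cycles \(C_1,\dots,C_N\subset\PP^n(\Kbar)\) whose product is disjoint from \(W\).
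\end{lemma}
\begin{proof}
For \(N=1\) we follow Fakhruddin~\cite{Fak}. We may assume that \(f\) extends to \(\PP^n_R\) and that \(W\) is defined by a form over \(R\) that is nonzero modulo some \(\gm\). Lemma~\ref{lem:hru} gives a cycle modulo \(\gm\), of period \(r\) say, on which this form does not vanish. The fixed scheme of \(f^r\) in \(\PP^n_R\) is finite over \(R\), since \(f^r\) multiplies the hyperplane class by an integer greater than \(1\) and so cannot fix a curve pointwise. It is locally defined by \(n\) equations, so each of its components dominates \(\Spec R\). Our cycle is therefore a specialization of a cycle over \(\Kbar\), and the latter avoids \(W\).

For \(N>1\), choose \(C_1\) disjoint from the proper closed set of those \(x\) whose fibre \(W_x\) is all of \((\PP^n)^{N-1}\). Then apply induction to \(\bigcup_{x\in C_1}W_x\).
\end{proof}

The next lemma refines Lu's count. Its hypothesis on the residue field does not involve the degree of the hypersurface, so one local field serves for all hypersurfaces. Over \(\ZZ_p\), the bound~\eqref{eq:balls} in its proof goes back to Oesterl\'e and Robba; see~\cite{Oe} and~\cite[Remark~3.4]{Lu}.

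\begin{lemma}\label{lem:count}
Let \(A\) be a complete discrete valuation ring with uniformizer \(\pi\) and finite residue field \(k\) of characteristic \(p\), with \(q=\#k>p\). Let \(\Gamma\colon A^n\to A^n\) be given by power series over \(A\) whose coefficients tend to \(0\), and suppose that these series reduce modulo \(\pi\) to an invertible affine map. Then \(\Gamma\) is bijective. If \(Z\subset A^n\) is the zero set of a nonzero polynomial \(\phi\), then \(\bigcup_{j\in\ZZ}\Gamma^j(Z)\) is nowhere dense.
\end{lemma}
\begin{proof}
Choose \(h\ge1\) with \(\Gamma^h(y)\equiv y\pmod\pi\) coefficientwise. The \(j\)-th iterate of a series \(y+\pi^mB(y)\), with \(m\ge1\), is congruent to \(y+j\pi^mB(y)\) modulo \(\pi^{m+1}\). Taking \(j=p\) and inducting, we get \(\Gamma^{hp^{m-1}}(y)\equiv y\pmod{\pi^m}\), as in~\cite[Lemma~3.5]{Lu}. So \(\Gamma\) permutes the balls \(a+\pi^mA^n\) in cycles of length at most \(hp^{m-1}\), and it is bijective.

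For such a ball \(B\), scale \(\phi(a+\pi^my)\) to a polynomial \(\phi_B\) over \(A\) with nonzero reduction \(\overline\phi_B\), and put \(\delta(B)=\deg\overline\phi_B\). If \(B\) meets \(Z\), then \(\delta(B)\ge1\). The balls \(B_c\subset B\) of the next level are indexed by \(c\in k^n\). Let \(\mu_c\) be the multiplicity of \(\overline\phi_B\) at \(c\), and let \(\tilde c\) lift \(c\). In \(\phi_B(\tilde c+\pi y)\), some term of degree \(\mu_c\) has valuation \(\mu_c\), while every term of higher degree has larger valuation. Hence \(\delta(B_c)\le\mu_c\). The Schwartz--Zippel lemma with multiplicities~\cite{DKSS} states that \(\sum_c\mu_c\le q^{n-1}\deg\overline\phi_B\). By induction on \(m\),
\begin{equation}\label{eq:balls}
\#\{\text{balls of level \(m\) meeting }Z\}\le\sum_{B\text{ of level }m}\delta(B)\le(\deg\phi)\,q^{(n-1)m}.
\end{equation}
The closure of \(\bigcup_j\Gamma^j(Z)\) thus has Haar measure at most \(h(\deg\phi)(p/q)^m\) for every \(m\), so it has measure zero.
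\end{proof}

\section{Proof of the main theorem}
\begin{mainrestatement}[restated]
Let \(f\) be a dominant endomorphism of \(\PP^n\) over an infinite finitely generated field \(K\). Every closed subset \(W\subsetneq(\PP^n)^N\) is disjoint from some product of \(N\) grand \((f,K)\)-orbits.
\end{mainrestatement}
\begin{proof}
We may assume that \(W\) is defined over \(K\) and that \(f\) extends to \(\PP^n_R\). Suppose first that \(f\) has algebraic degree \(d\ge2\).

\emph{The first place.} Let \(\mathcal Y\subset\PP^n_R\times_R\PP^n_R\) be the closure of the locus \(\{f(x)=f(x'),\ x\ne x'\}\) of the generic fibre, and let \(Z=\{x\mid(x,x)\in\mathcal Y\}\). As \(f\) is finite, the diagonal is an irreducible component of \(\{f(x)=f(x')\}\), so \(Z_K\ne\PP^n_K\). Lemmas~\ref{lem:cycles} and~\ref{lem:split} give a place \(v_1\) and a cycle \(C\subset\PP^n(k_{v_1})\) disjoint from \(Z\).

Let \(U\subset\PP^n(K)\) consist of the points that reduce into \(C\). Then \(f(U)\subseteq U\), and \(f\) is injective on \(U\). Indeed, two distinct points of \(U\) with the same image would have the same reduction, because \(f\) permutes \(C\), and this reduction would lie in \(Z\).

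Put \(M=\#\PP^n(k_{v_1})\). Let \(P\in U\) and \(Q\in\grano_{f,K}(P)\). The reduction of \(Q\) falls into \(C\), and it does so within \(M\) steps. So \(f^M(Q)\) is a point of \(U\) whose orbit merges with that of \(P\). By injectivity,
\begin{equation}\label{eq:alt}
f^M(Q)=f^j(P)\ \text{ for some }j\ge0,\qquad\text{or}\qquad P=f^{M+j}(Q)\ \text{ for some }j\ge1.
\end{equation}

\emph{The second place.} The Jacobian of \(f\) is a section of \(\Ocal((n+1)(d-1))\), so it has a zero over \(\Kbar\). By Lemma~\ref{lem:split}, there is a place \(v_2\ne v_1\) such that the differential of \(f\) is singular at a point of \(\PP^n(k_{v_2})\). Then \(f\) is not injective on the finite set \(\PP^n(A_{v_2}/\pi^2)\), so it omits some element \(\omega\). A rational point reducing to \(\omega\) is not in \(f(\PP^n(K))\). For such a point the second case of~\eqref{eq:alt} is impossible.

\emph{The third place.} Let \(W'\subsetneq(\PP^n)^N\) be the image of \(W\) under \(f^M\times\dots\times f^M\). Lemmas~\ref{lem:cycles} and~\ref{lem:split} give a place \(v_3\ne v_1,v_2\) and cycles \(C_1,\dots,C_N\subset\PP^n(k_{v_3})\) whose product misses the closure of \(W'\) over \(R\).

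By weak approximation, choose \(P_i\in\PP^n(K)\) that reduces into \(C\) at \(v_1\), to \(\omega\) at \(v_2\), and into \(C_i\) at \(v_3\). If \(Q_i\in\grano_{f,K}(P_i)\), then \(f^M(Q_i)\) is in the forward orbit of \(P_i\), so it reduces into \(C_i\). Hence \((f^M(Q_i))_i\notin W'\), and \((Q_i)_i\notin W\).

Now let \(d=1\), so that \(f\) is given by some \(T\in\GL_{n+1}(K)\). We adapt the valuation argument of~\cite[Theorem~4.1(c)]{PS}; see also~\cite[Lemma~5.4]{Pak}. For some \(r\ge1\) the eigenvalues of \(T^r\) are separable over \(K\). Replace \(W\) by the union of its preimages under the maps \(f^{j_1}\times\dots\times f^{j_N}\) with \(0\le j_i<r\), and replace \(f\) by \(f^r\). Then \(T\) is triangularizable over \(K^{\mathrm{sep}}\). By Lemma~\ref{lem:split}, there are a place \(v\) and coordinates over \(K_v\) in which
\[
(Tx)_j=\lambda_jx_j+\sum_{l>j}c_{jl}x_l,\qquad\lambda_j\in A_v^\times,\quad c_{jl}\in A_v .
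\]
The inverse of \(T\) has the same shape. So if \(v(x_0)<\dots<v(x_n)\), every integral power of \(T\) preserves each \(v(x_j)\).

Let \(\Phi((x_{ij}))\) be a nonzero multihomogeneous form over \(K_v\) vanishing on \(W\). For \(1\le i\le N\), choose integers \(e_{i0}<\dots<e_{in}\) such that the terms of \(\Phi\) have distinct valuations whenever \(v(x_{ij})=e_{ij}\). This only requires \((e_{ij})\) to avoid finitely many affine hyperplanes. By density, there are \(P_i\in\PP^n(K)\) having coordinates with these valuations. Then \(\Phi\) has no zero on the product of their grand orbits.
\end{proof}

\section{Varieties dominated by algebraic groups}\label{sec:disc}
We first construct an invariant disc, which is also used in the next section. Let \(X/K\) be projective of dimension \(n\), and let \(f\) be a separable dominant endomorphism or a birational self-map. Choose a dense open subset \(X_0\) with an \'etale map \(z\colon X_0\to\Aff^n\), such that \(f\colon X_0\to X\) is an \'etale morphism, and an open immersion in the birational case. If \(\psi\) is given as in Theorem~\ref{thm:groups}, enlarge \(K\) so that \(G\) and \(\psi\) are defined over it. Then also require \(X_0\subseteq\psi(G_0)\), where \(G_0\subseteq G\) is a dense open subset on which \(\psi\) is a smooth morphism.

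Spread these data and properties out over \(R\). We obtain a projective \(R\)-scheme \(\Xcal\) with geometrically integral fibres, an open subscheme \(\Xcal_0\) meeting every fibre, and a smooth \(R\)-scheme \(\Gcal_0\). If \(f\) is an endomorphism, we arrange that it extends to \(\Xcal\).

Fix \(\gm\subset R\). By Lemma~\ref{lem:hru} there are a finite extension \(k\) of \(R/\gm\) and a cycle \((a_i)_{i\in\ZZ/r}\) of exact period \(r\) in \(\Xcal_0(k)\). Enlarge \(k\) so that \(k\ne\FF_p\) and, if \(\psi\) is given, \(a_0\in\psi(\Gcal_0(k))\). Embed \(R\) in \(A\) by Lemma~\ref{lem:embed}, with \(K\) dense in the fraction field \(F\) of \(A\) if \(K\) is not global.

For an algebraic extension \(F'/F\), let \(U_i(F')\) be the set of points of \(X(F')\) that reduce to \(a_i\). By Hensel's lemma, \(f\) maps \(U_i(F')\) bijectively onto \(U_{i+1}(F')\). Translate \(z\) so that \(z(a_0)=0\). On \(U_0\), the map \(g=f^r\) is given by power series over \(A\) of the form
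\begin{equation}\label{eq:g}
g(z)=c+Jz+(\text{terms of degree}\ge2),\qquad c\in\pi A^n,\quad J\in\GL_n(A).
\end{equation}
If \(F'/F\) is finite, with valuation ring \(A'\) and uniformizer \(\pi'\), then \(z/\pi'\) identifies \(U_0(F')\) with \((A')^n\). By~\eqref{eq:g}, Lemma~\ref{lem:count} applies to \(g\) in this coordinate.

\begin{lemma}\label{lem:approx}
Suppose that \(\psi\) is given. Let \(F'/F\) be finite, with \(F'=F\) in positive characteristic. There is a finite extension \(L/K\) inside \(F'\) such that \(X(L)\cap U_0(F')\) is dense in \(U_0(F')\). If \(G\) is an affine space and \(K\) is dense in \(F'\), we may take \(L=K\).
\end{lemma}
\begin{proof}
Let \(B\subset G_0(F')\) be the residue disc of a point of \(\Gcal_0(k)\) above \(a_0\). It is compact and open, and \(\psi(B)=U_0(F')\) by smoothness. So it suffices to make \(G(L)\cap B\) dense in \(B\). If \(G\) is an affine space, any \(L\) that is dense in \(F'\) will do. In positive characteristic we take \(L=Kk\).

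In characteristic zero, the algebraic closure \(K'\) of \(K\) in \(F'\) is dense in \(F'\). Applying the inverse function theorem to \'etale coordinates, we see that
\begin{equation}\label{eq:alg}
Y(K')\text{ is dense in }Y(F')\text{ for every smooth variety }Y/K.
\end{equation}
The \(p\)-adic Lie group \(G(F')\) has an open, topologically finitely generated pro-\(p\) subgroup \(H\). The Frattini subgroup of \(H\) is open, and any set generating \(H\) modulo it generates \(H\) topologically~\cite[Chapters~1 and~8]{DDMS}. By~\eqref{eq:alg}, \(H\) therefore has finitely many topological generators in \(G(K')\), and \(B\) is covered by finitely many cosets \(\gamma H\) with \(\gamma\in G(K')\). Let \(L\) be a field of definition of all these points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Take \(L\) from Lemma~\ref{lem:approx} with \(F'=F\). Under the hypotheses of the last assertion of the theorem, \(L=K\). Write \(U_i=U_i(F)\) and \(M=\#\Xcal(k)\).

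Suppose that \(Q\in X(F)\) and \(f^b(Q)\in U_0\), and let \(j\le b\) be minimal with \(f^j(Q)\in U_0\). Then \(j\equiv b\pmod r\), since the \(U_i\) are disjoint. We claim that \(j\le M\). For an endomorphism, this follows by reducing the orbit of \(Q\) to \(\Xcal(k)\). For a birational map, \(f^{-1}\) is defined on \(U_{i+1}\) and maps it to \(U_i\). Hence \(Q\) itself lies in some \(U_i\), and \(j<r\le M\).

Given a closed subset \(V\subsetneq X\) defined over \(K\), let \(W\) be the Zariski closure of \(\bigcup_{j\le M}f^j(V)\), with each iterate applied where it is defined. Then \(\dim W<n\), so \(z(W\cap X_0)\) lies in a hypersurface. By Lemma~\ref{lem:count}, the set \(\Lambda=\bigcup_{j\in\ZZ}g^j(W\cap U_0)\) is nowhere dense in \(U_0\). Choose \(P\in X(L)\cap U_0\) outside \(\Lambda\). Its forward orbit is well defined.

Suppose that \(f^a(P)=f^b(Q)\) with \(Q\in V(L)\). Increasing \(a\) and \(b\), we may assume that \(r\mid a\). With \(j\) as above, we get \(g^{a/r}(P)=g^{(b-j)/r}(f^j(Q))\) and \(f^j(Q)\in W\cap U_0\). Thus \(P\in\Lambda\), a contradiction.
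\end{proof}

\section{Full grand orbits on surfaces}
Let \(X\) and \(f\) be as in Theorem~\ref{thm:full}. Then \(f\) is finite and flat; let \(d\) now denote its topological degree. We carry out the construction of Section~\ref{sec:disc} with \(\Xcal\) smooth over \(R\), with \(f\) finite and flat on \(\Xcal\), and with \(d!\) invertible in \(R\). Thus \(p>d\).

Fix an embedding \(\Kbar\subset\Fbar\) over \(K\), and let \(\Ocal\) be the valuation ring of \(\Fbar\). Two points of \(\Xcal(\Ocal)\) with different reductions are at distance \(1\). Within a residue disc, distances and Jacobians are measured in \'etale coordinates on \(\Xcal_A\), using the maximum norm. The map \(f\) does not increase distances, and \(g\) is an isometry of \(U_0(\Fbar)\). We use Hensel's lemma in the following form:
\begin{equation}\label{eq:hensel}
\begin{gathered}
\text{if }|f^b(y)-x|<|\Jac f^b(y)|^2,\text{ then some }y'\in f^{-b}(x)\text{ satisfies}\\
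|y'-y|\le|f^b(y)-x|\,/\,|\Jac f^b(y)|.
\end{gathered}
\end{equation}

Let \(Y=\Xcal_\kbar\), and let \(C\subset Y\) be the reduced critical curve of \(f\), which may be empty. Choose \(d'\ge\max(d,2)\) bounding the number of formal branches of \(C\) at every point. Let \(k_0\subset\kbar\) be the union of the finite extensions of \(k\) whose degrees have no prime factor greater than \(d'\). Then every continuous action of \(\Gal(\kbar/k_0)\) on a set of at most \(d'\) elements is trivial.

Put \(\varpi=p^{1/5}\) and \(\kappa=|\varpi|^2\), so that \(|p|<\kappa^2\). Define
\[
\Omega:=\bigl\{x\in U_0(\Fbar)\ \big|\ |z_1(x)|=|z_2(x)|=|\varpi|,\text{ and the residue of }z_2(x)/z_1(x)\text{ is not in }k_0\bigr\}.
\]
Since \(\GL_2(k)\) preserves \(\PP^1(\kbar)\smallsetminus\PP^1(k_0)\), equation~\eqref{eq:g} shows that \(g(\Omega)\subseteq\Omega\).

\begin{lemma}\label{lem:jac}
If \(x\in\Omega\), \(b\ge0\), and \(y\in X(\Fbar)\) satisfies \(f^b(y)=x\), then \(|\Jac f^b(y)|\ge\kappa\).
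\end{lemma}
\begin{proof}
We first work on \(Y\). The fibres of \(f\) have at most \(d\) points, so by induction \(\Gal(\kbar/k_0)\) fixes every iterated preimage of \(a_0\). It then fixes every formal branch of \(C\) at such a point. Each formal branch of \(f^j(C)\) at \(a_0\) is the image of one of these, so its tangent direction is defined over \(k_0\). Let \(\xi\notin k_0\) be the residue of \(z_2(x)/z_1(x)\). We conclude that the branch locus \(\bigcup_{j=1}^bf^j(C)\) of \(f^b\) is not tangent to the direction \([1:\xi]\) at \(a_0\).

Let \(\tau\colon\Spec\kbar[[u,w]]\to Y\) be the map centred at \(a_0\) given by
\[
z_1=u,\qquad z_2=u(\xi+w).
\]
A local equation of the branch locus pulls back to a unit times a power of \(u\). So the pullback of the cover \(f^b\) along \(\tau\) is \'etale where \(u\ne0\). It is a tower of covers of degree \(d<p\), so its monodromy group has order prime to \(p\). By Abhyankar's lemma~\cite[Expos\'e~XIII, \S5]{SGA1}, such a cover splits completely over \(S[1/s]\), where \(S=\kbar[[s,w]]\) and \(u=s^e\) for some \(e\) prime to \(p\). As \(S\) is normal and \(f^b\) is finite, we obtain \(d^b\) distinct points \(\eta_i\in Y(S)\) with \(f^b(\eta_i)=\tau\).

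We have \(\tau^*(dz_1\wedge dz_2)=e\,s^{2e-1}\,ds\wedge dw\). The chain rule therefore shows that
\begin{equation}\label{eq:div}
\Jac f^b(\eta_i)\text{ divides }u^2\text{ in }S.
\end{equation}
Suppose that \(\eta_i\ne\eta_j\) are centred at the same point of \(Y\), and let \(I\subset S\) be generated by the two coordinates of \(\eta_i-\eta_j\). Taylor expansion gives \(0=f^b(\eta_i)-f^b(\eta_j)=B(\eta_i-\eta_j)\), for a matrix \(B\) congruent modulo \(I\) to the differential of \(f^b\) at \(\eta_i\). As \(S\) is a domain, \(\det B=0\). Hence \(\Jac f^b(\eta_i)\in I\), and
\begin{equation}\label{eq:sep}
u^2\in I.
\end{equation}

We now return to characteristic zero. The ring \(\Ocal/p\) is a \(\kbar\)-algebra in which every nonunit is nilpotent. Thus
\[
s\mapsto z_1(x)^{1/e},\qquad w\mapsto z_2(x)/z_1(x)-\xi
\]
defines a homomorphism \(S\to\Ocal/p\), and it carries \(\tau\) to the reduction of \(x\). Lift the image of \(\eta_i\) to a point \(\tilde y_i\in\Xcal(\Ocal)\). Then \(|f^b(\tilde y_i)-x|\le|p|<\kappa^2\). By~\eqref{eq:div} we have \(|\Jac f^b(\tilde y_i)|\ge\kappa\), and by~\eqref{eq:sep} the \(\tilde y_i\) are at mutual distances at least \(\kappa\). By~\eqref{eq:hensel}, there are \(y_i\in f^{-b}(x)\) with \(|y_i-\tilde y_i|\le|p|/\kappa<\kappa\). These points are distinct and satisfy \(|\Jac f^b(y_i)|\ge\kappa\). There are \(d^b\) of them, so they exhaust \(f^{-b}(x)\).
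\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Fix a prime \(\ell>d'\). Let \(F_1/F(\varpi)\) and \(F_2/F_1\) be the unramified extensions of degree \(\ell\). They do not depend on \(V\), and \(\Omega\cap X(F_1)\) is a nonempty open subset of \(U_0(F_1)\). We will find a nonempty open subset of \(U_0(F_2)\) whose points have grand \((f,\Fbar)\)-orbits disjoint from \(V\). The two assertions then follow from~\eqref{eq:alg} and Lemma~\ref{lem:approx}, respectively.

Enlarge \(V\) to a reduced curve over \(K\), and let \(\Sigma\subset X(\Fbar)\) be its finite singular set. For each \(\sigma\in\Sigma\) whose orbit enters \(U_0(\Fbar)\), let \(\sigma'\) be the point of first entry. Apply Lemma~\ref{lem:count} to a polynomial vanishing at those \(\sigma'\) that are \(F_1\)-rational. We find \(x_1\in\Omega\cap X(F_1)\) outside the closure of their \(g^\ZZ\)-orbits. Put
\[
\mathcal T:=\bigcup_{a,b\ge0}f^{-b}(g^a(x_1)).
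\]

We claim that \(\mathcal T\) is at positive distance from \(\Sigma\). Otherwise there are \(y_i\to\sigma\in\Sigma\) with \(f^{b_i}(y_i)=g^{a_i}(x_1)\), and then \(|f^{b_i}(\sigma)-g^{a_i}(x_1)|\to0\). So \(\sigma'\) exists. As \(g\) is a bijective isometry, each of \(x_1\) and \(\sigma'\) lies in the closure of the \(g^\ZZ\)-orbit of the other. In particular \(\sigma'\) is \(F_1\)-rational, and this contradicts the choice of \(x_1\).

Cover \(\Xcal_A\) by finitely many affine charts with \'etale coordinates, on each of which the closure of \(V\) has an equation \(\phi\). On the generic fibre, the common zeros of \(\phi\) and \(d\phi\) lie in \(\Sigma\). The Nullstellensatz and the claim give \(\epsilon>0\) such that
\begin{equation}\label{eq:lower}
\max(|\phi(y)|,|d\phi(y)|)\ge\epsilon\qquad\text{for all }y\in\mathcal T,
\end{equation}
where we use any chart containing the reduction of \(y\).

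Fix \(m\ge1\) with \(|p|^m<\epsilon\kappa^3\). Consider the points \(x\in U_0(F_2)\) with
\[
z(x)=z(x_1)+\delta,\qquad\delta=p^m(\theta_1,\theta_2),
\]
where \(\theta_1,\theta_2\) are integral and the residues of \(1,\theta_1,\theta_2\) are linearly independent over the residue field of \(F_1\). Since \(\ell\ge3\), these points form a nonempty open set. They lie in \(\Omega\).

Let \(y'\) be in the grand \((f,\Fbar)\)-orbit of such an \(x\). We can write \(f^b(y')=g^a(x)\). By Lemma~\ref{lem:jac} and~\eqref{eq:hensel}, there is \(y\in f^{-b}(g^a(x_1))\) with \(|y'-y|\le|\delta|/\kappa\). Let \(B\) be the differential at \(y\) of \(g^{-a}\circ f^b\). It is an integral matrix over \(F_1(y)\), and \(|\det B|\ge\kappa\) by Lemma~\ref{lem:jac}. Taylor expansion gives \(|\delta-B(y'-y)|\le|y'-y|^2\), and hence
\begin{equation}\label{eq:taylor}
\bigl|\phi(y')-\phi(y)-d\phi(y)B^{-1}\delta\bigr|\le|\delta|^2/\kappa^3<\epsilon|p|^m .
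\end{equation}

Write \(c_0=\phi(y)\) and \((c_1,c_2)=d\phi(y)B^{-1}\). These lie in \(F_1(y)\), and \(\max_i|c_i|\ge\epsilon\) by~\eqref{eq:lower} and the integrality of \(B\). The degree \([F_1(y):F_1]\) is a product of integers at most \(d\), so it is prime to \(\ell\). The residues of \(1,\theta_1,\theta_2\) thus remain independent over the residue field of \(F_1(y)\), and
\[
|c_0+p^mc_1\theta_1+p^mc_2\theta_2|=\max(|c_0|,|p^mc_1|,|p^mc_2|)\ge\epsilon|p|^m .
\]
Comparing with~\eqref{eq:taylor}, we get \(\phi(y')\ne0\). So \(y'\notin V\).
\end{proof}

\section{Potential density is not sufficient}
Let \(\chi(x)=x^3-16x+16\), and let \(E\) be the elliptic curve \(\eta^2=\chi(\xi)\), with origin \(O\). This is the curve of conductor \(37\) and rank one over \(\QQ\); it has no complex multiplication. Let \(K=\QQ(t_1,t_2,t_3)\) and
\[
w=t_1+t_2\xi+t_3\xi^3\in K(E).
\]
Let \(X\to E_K\) be the minimal elliptic surface with generic fibre
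\begin{equation}\label{eq:twist}
\chi(w)\,y^2=\chi(x),
\end{equation}
and let \(f\) be translation by the section \(\sigma=(w,1)\). It is an automorphism of \(X\). Twists of the form~\eqref{eq:twist} are known as Manin--Denef curves. Pullbacks that preserve their Mordell--Weil group were studied by Moret-Bailly~\cite{MB}.

Let \(L/K\) be finite. Embed \(L\) over \(K\) in a finite extension \(\CC(Y)\) of \(\CC(t_1,t_2,t_3)\), where \(Y\) is a smooth projective threefold with a morphism \(\rho=[T_0:\dots:T_3]\colon Y\to\PP^3\) such that \(t_i=T_i/T_0\). A point \(b\in E(\CC(Y))\) is a morphism \(Y\to E\). For \(b\ne O\), we write \(\xi,\eta,w\in\CC(Y)\) also for the values of these functions at \(b\).

\begin{lemma}\label{lem:AB}
For all but finitely many \(b\in E(\CC(Y))\), the function \(w\) is nonconstant and:
\begin{enumerate}
\item[(A)] \(dw\wedge\Theta\ne0\) for every nonzero holomorphic \(2\)-form \(\Theta\) on \(Y\);
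\item[(B)] \(\CC(w)\) is algebraically closed in \(\CC(Y)\).
\end{enumerate}
\end{lemma}
\begin{proof}
Measure degrees of divisors with a fixed ample class, and put \(h=\deg b^*\Ocal_E(O)\). This is a positive definite quadratic form on the lattice \(E(\CC(Y))/E(\CC)\). So it suffices to treat all \(b\) with \(h\) large, and all but finitely many members of each coset \(b_0+E(\CC)\).

When \(w\) is nonconstant, write the algebraic closure of \(\CC(w)\) in \(\CC(Y)\) as \(\CC(C)\) for a smooth projective curve \(C\), and let \(e\) be the degree of \(w\colon C\to\PP^1\). Then (B) says that \(e=1\).

\emph{Points with \(h\) large.} Implied constants are independent of \(b\). If a prime divisor has multiplicity \(\mu\ge0\) in \(b^*(O)\), then \(w\) has pole order \(6\mu\) along it, up to a bounded error on the finitely many components of \(\{T_0T_3=0\}\). So the polar divisor of \(w\) has degree \(6h+O(1)\), and \(w\) is nonconstant. The form \(\beta=d\xi/\eta=\sum\beta_i\,dt_i\) is holomorphic on \(Y\), so the \(\beta_i\) lie in a fixed finite-dimensional \(\CC\)-subspace of \(\CC(Y)\). We have
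\[
dw=dt_1+\xi\,dt_2+\xi^3\,dt_3+(t_2+3t_3\xi^2)\eta\,\beta .
\]

Put \(\nu=dt_1\wedge dt_2\wedge dt_3\). If \(dw\wedge\Theta=0\) with \(\Theta\ne0\), then dividing by \(\nu\) gives a nontrivial linear relation among \(1,\xi,\eta,\xi^3,\xi^2\eta\). Its coefficients are sections of \(\Ocal_Y(D_0)\) for a fixed divisor \(D_0\). These five functions have distinct pole orders at \(O\), listed in increasing order. So the last nonzero coefficient vanishes on \(b^*(O)\), counted with multiplicities, and \(h\le\deg D_0\). This proves (A).

Suppose that \(e\ge2\). By Riemann--Hurwitz, the part of the ramification divisor of \(C\to\PP^1\) over \(\Aff^1\) has degree at least \(e-1\). The form \(dw\) vanishes on its pullback \(Z\) to \(Y\), counted with multiplicities, and
\[
\deg Z\ge\tfrac{e-1}{e}\,(6h+O(1))\ge3h-O(1).
\]
If \(\beta_1=0\), then \(dw\wedge dt_2\wedge dt_3=\nu\), so \(\deg Z=O(1)\). If \(\beta_1\ne0\), then
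\[
dw\wedge\beta\wedge dt_3=(\beta_2-\xi\beta_1)\,\nu .
\]
The polar divisor of \(\xi\) has degree \(2h\), so for large \(h\) this form is nonzero and \(\deg Z\le2h+O(1)\). Both cases are impossible for large \(h\). This proves (B).

\emph{General members of a coset.} Let \(b=b_0+c\) with \(c\in E(\CC)\). For all but finitely many \(c\), no component of \(\{T_0T_3=0\}\) is mapped to \(O\), and \(T_1+T_2\xi+T_3\xi^3\) does not vanish identically on any component of \(\{T_0=0\}\). The latter holds because \(T_1,T_2,T_3\) do not all vanish on such a component. The polar divisor of \(w\) is then \(\operatorname{div}(T_0)+6b^*(O)\), so \(w\) is nonconstant.

If \(dw\wedge\Theta=0\), then \(\Theta\) restricts to zero on a general fibre \(D\) of \(w\). Let \(\omega_{\PP^3}\) and \(\omega_E\) be K\"ahler forms in the classes of a plane and of a point. Then
\[
0=\int_D\Theta\wedge\overline\Theta=\int_Y\Theta\wedge\overline\Theta\wedge(\rho^*\omega_{\PP^3}+6b^*\omega_E).
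\]
The last integrand is nonnegative, and it is positive wherever \(\Theta\ne0\) and \(\rho\) is \'etale. So \(\Theta=0\), which proves (A).

Choose a component of \(\{T_0=0\}\) that dominates the plane at infinity. Let \(\Delta\) be a smooth dense open subset of it, disjoint from the other components and from \(\{T_3=0\}\). The functions \(s_i=T_i/T_3\), for \(i=1,2\), are algebraically independent on \(\Delta\). After shrinking \(\Delta\), the scheme
\[
\mathcal D=\{(y,c')\in\Delta\times(E\smallsetminus O)\mid s_1(y)+s_2(y)\xi(c')+\xi(c')^3=0\}
\]
is therefore finite \'etale over \(\Delta\). Consider the map \(\mathcal D\to E\) given by \((y,c')\mapsto c'-b_0(y)\). If its image were finite, the three roots of the cubic would be functions of \(b_0\), and \(\CC(s_1,s_2)\) would have transcendence degree at most one. So for all but finitely many \(c\), the fibre over \(c\) is a nonempty smooth curve.

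For such \(c\), there is a point \(y\in\Delta\) at which \(s_1+s_2\xi+\xi^3=wT_0/T_3\) vanishes and has nonzero differential along \(\Delta\). Thus \(w\) is indeterminate at \(y\), and its zero divisor has multiplicity one there. The map \(Y\dashrightarrow C\) is then also indeterminate at \(y\). Hence \(C\cong\PP^1\), and \(y\) is a base point of the corresponding pencil. The zero divisor of \(w\) is a sum of \(e\) members of this pencil, so its multiplicity at \(y\) is at least \(e\). Therefore \(e=1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let \(b\in E(L)\) satisfy the conclusions of Lemma~\ref{lem:AB}, and let \((x,y)\in L^2\) solve~\eqref{eq:twist}. If \(x\) were transcendental over \(\CC(w)\), then \((w,x,y)\) would define a dominant rational map from \(Y\) to the Kummer surface of \(E\times E\). The pullback of its holomorphic \(2\)-form \(dw\wedge dx/(y\chi(w))\) would contradict (A). So \(x,y\in\CC(w)\) by (B).

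The \(\CC(w)\)-points of the elliptic curve~\eqref{eq:twist} correspond to the morphisms \(E\to E\) that commute with \(-1\), and \(\sigma(b)\) corresponds to the identity. As \(E\) has no complex multiplication, these morphisms form the group \(\ZZ\oplus E[2]\). Thus, for all but finitely many \(b\in E(L)\), the point \(\sigma(b)\) has infinite order and
\[
X_b(L)=\ZZ\,\sigma(b)\oplus X_b(L)[2].
\]

Taking \(L=K\) and using that \(E(\QQ)\) is infinite, we see that \(X(K)\) is Zariski dense. For arbitrary \(L\), let \(V\) be the union of the finitely many excluded fibres and the closure of the \(2\)-torsion subgroup of the generic fibre. This curve meets every grand \((f,L)\)-orbit. Hence \((X,f,K)\) is not S-DOT.
\end{proof}

\begin{thebibliography}{DDMS99}
\raggedright

\bibitem[Ame11]{Am} E.~Amerik, \emph{Existence of non-preperiodic algebraic points for a rational self-map of infinite order}, Math. Res. Lett. \textbf{18} (2011), 251--256.

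\bibitem[BGT16]{BGT} J.~P. Bell, D.~Ghioca and T.~J. Tucker, \emph{The Dynamical Mordell--Lang Conjecture}, Math. Surveys Monogr. 210, Amer. Math. Soc., 2016.

\bibitem[DDMS99]{DDMS} J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-\(p\) groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem[DKSS13]{DKSS} Z.~Dvir, S.~Kopparty, S.~Saraf and M.~Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. \textbf{42} (2013), 2305--2328.

\bibitem[Fak03]{Fak} N.~Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. \textbf{18} (2003), 109--122.

\bibitem[Hru04]{Hr} E.~Hrushovski, \emph{The elementary theory of the Frobenius automorphisms}, arXiv:math/0406514.

\bibitem[Lu]{LuAb} K.~Lu, preprint on S-DOT for abelian varieties, as quoted in \cite{Lu} and \cite{Pak}.

\bibitem[Lu26]{Lu} K.~Lu, \emph{Orbit transversality for projective space}, arXiv preprint, November 2026.

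\bibitem[MB05]{MB} L.~Moret-Bailly, \emph{Elliptic curves and Hilbert's tenth problem for algebraic function fields over real and \(p\)-adic fields}, J. Reine Angew. Math. \textbf{587} (2005), 77--143.

\bibitem[Oes82]{Oe} J.~Oesterl\'e, \emph{R\'eduction modulo \(p^n\) des sous-ensembles analytiques ferm\'es de \(\ZZ_p^N\)}, Invent. Math. \textbf{66} (1982), 325--341.

\bibitem[Pak26]{Pak} F.~Pakovich, \emph{Grand orbits of endomorphisms of \((\PP^1)^d\)}, arXiv:2612.18910.

\bibitem[PS23]{PS} H.~Pasten and J.~H. Silverman, \emph{Propagation of Zariski dense orbits}, arXiv:2307.12097.

\bibitem[Ser65]{Serre} J.-P. Serre, \emph{Zeta and \(L\) functions}, in Arithmetical Algebraic Geometry (Purdue, 1963), Harper \& Row, 1965, 82--92.

\bibitem[SGA1]{SGA1} A.~Grothendieck and M.~Raynaud, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Var18]{Var} Y.~Varshavsky, \emph{Intersection of a correspondence with a graph of Frobenius}, J. Algebraic Geom. \textbf{27} (2018), 1--20.

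\end{thebibliography}

\end{document}
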